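\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\At}{\widetilde{\mathcal{A}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\BOP}{\mathbf{B}}
\newcommand{\BH}{\mathbf{B}(\mathcal{H})}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\D}{\mathrm{D}^*}
\newcommand{\DD}{\mathrm{D}^*_{\Delta}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
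\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{$*$-Doubles and completely isometric embeddings of operator algebras in $\BH$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all polynomial relations between a unital operator
algebra $\A$ and its adjoint that hold in every completely
contractive representation. They are the consequences of identifying
the two copies of the diagonal of the bidual of $\A$. This decides
when the constant $1+\eps$ in Popovych's embedding theorem for
$*$-doubles can be replaced by $1$. For a weak* closed algebra this
is possible if and only if $\A\cap\A^*$ consists of scalars. More
generally, the completed free product of a weak* closed algebra and
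its adjoint, amalgamated over the diagonal, injects into the maximal
$C^*$-algebra. For norm closed algebras we show that a trivial
diagonal is not sufficient, and that the first relation can occur in
any degree.
\end{abstract}

\section{Introduction}

It is well known that the $*$-algebra generated by a non-selfadjoint
operator algebra depends on the embedding in $\BH$. The universal
completely isometric embedding is the one into the maximal
$C^*$-algebra of Blecher and Paulsen~\cite{BP,Blecher}. The purpose of
this paper is to compute the $*$-algebra generated in that case.

We first fix the terminology. Algebras and homomorphisms are unital,
with unit $e$. An {\it operator algebra} $\A$ is a norm closed
subalgebra of some $\BH$, and a {\it representation} of $\A$ is a
completely contractive homomorphism into some $\BOP(\K)$. The algebra
of adjoints $\A^*$ and the {\it diagonal} $\Delta(\A)=\A\cap\A^*$ do
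not depend on the completely isometric embedding (see~\cite{BLM}). The
{\it $*$-double} $\D(\A)$ is the algebraic free product $\A*\A^*$ with
the involution that interchanges the factors. A homomorphism
$\pi\colon\A\to\BOP(\K)$ induces a $*$-homomorphism $\pi*\pi^*$ on
$\D(\A)$, where $\pi^*(a^*)=\pi(a)^*$. If this $*$-homomorphism is
injective we say that $\pi(\A)$ {\it generates the $*$-double}. Put
$$
\J(\A)=\bigcap_\pi\ker(\pi*\pi^*),
$$
where $\pi$ runs over the representations of $\A$. This is the kernel
of the canonical map $\D(\A)\to C^*_{max}(\A)$.

Popovych~\cite{Pop} proved that for every $\eps>0$ there are a
completely isometric copy $\A_1$ of $\A$ and an operator $S$ with
$\norm{S}\norm{S^{-1}}\le1+\eps$ such that $S^{-1}\A_1S$ generates the
$*$-double. One can take $\eps=0$ exactly when $\J(\A)=0$, and he
pointed out that conditions for this were lacking. There is an obvious
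obstruction. Representations preserve self-adjointness, so $\J(\A)$
contains the kernel $\I(\A)$ of the map from $\D(\A)$ onto the
algebraic amalgamated product $\DD(\A)=\A*_{\Delta(\A)}\A^*$.

The closest other work is that of Duncan~\cite[Section~2]{Duncan}. He
considered the operator algebra completion $\F(\A)$ of $\DD(\A)$,
which is a Banach $*$-algebra, and obtained $C^*_{max}(\A)$ from its
Gelfand--Naimark seminorm. This describes the relations as the null
space of a seminorm but does not identify them. More recently
Humeniuk, Ramsey and Scherer~\cite{HRS} excluded one family of
approximate quadratic relations: the inclusion
$\A^*\A\subseteq\overline{\A+\A^*}$ fails in $C^*_{max}(\A)$ unless
$\A$ is self-adjoint. They also constructed non-selfadjoint algebras
whose maximal $C^*$-algebra equals the $C^*$-envelope.

Our main result (Theorem~\ref{main}) is that for a weak* closed
algebra $\M$ the obvious obstruction is the only one, even after
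completion. Both maps
$$
\DD(\M)\longrightarrow\F(\M)\longrightarrow C^*_{max}(\M)
$$
are injective. As in~\cite{Pop}, a faithful representation is produced
by a similarity close to the identity, but now this similarity is
completely isometric on the algebra. For an arbitrary operator algebra
$\A$ with bidual $\At$ we deduce (Theorem~\ref{general}) that
$$
\J(\A)=\D(\A)\cap\I(\At).
$$
In particular, a weak* closed algebra admits $\eps=0$ if and only if
its diagonal is $\Complex e$.

One would like the last criterion to hold for all operator algebras.
In Section~5 we show that it does not. For every $N\ge2$ there is a
commutative algebra with trivial diagonal for which the least degree
of a non-zero element of $\J(\A)$ is $N$. Thus the bidual cannot be
omitted from the formula, and it is not enough to test relations of
bounded degree. For commutative algebras we also reduce the condition
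$\J(\A)=0$ to linear independence over $\Delta(\At)$.

\section{Algebraic properties of amalgamated $*$-doubles.}

If $\set{e}\cup\set{e_\lambda}$ is a linear basis of $\A$, then the
words in which letters $e_\lambda$ and $e_\mu^*$ alternate, including
the empty word, form a basis of $\D(\A)$. The {\it degree} of a
non-zero element is the greatest length of a basis word occurring in
it. It follows that an injective homomorphism of algebras induces an
injective map of their $*$-doubles.

Over an infinite dimensional subalgebra such a basis need not exist,
and we will detect leading terms by commutators instead. In this
section $\M_1,\M_2\subseteq\BH$ are algebras containing a von Neumann
algebra $\N$, and $\R=\M_1*_{\N}\M_2$ is their algebraic amalgamated
product. Let $\R_0$ be the image of $\N$. For $n\ge1$ let $\R_n$ be
the span of the products of at most $n$ elements of $\M_1$ and $\M_2$.
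Then $\R_k\R_l\subseteq\R_{k+l}$. We write $a^{(k)}$ for the direct
sum of $k$ copies of an operator $a$.

A {\it tensor of length $n$} is an element of one of the two
alternating algebraic tensor products
$\M_1\otimes\M_2\otimes\cdots$ and $\M_2\otimes\M_1\otimes\cdots$ with
$n$ factors. Multiplication sends such a tensor $t$ to an element
$m(t)\in\R_n$. The algebra $\N$ acts on tensors by left multiplication
in the first factor.

\begin{definition}
A {\it symbol} of length $n$ is a linear map of the form
$$
\beta(a_1\otimes\cdots\otimes a_n)=
[X_1,a_1]\,Y_1\,[X_2,a_2]\,Y_2\cdots Y_{n-1}\,[X_n,a_n]\in\BH,
$$
where $X_j,Y_j\in\N'$. A tensor of length $n$ is {\it null} if all
symbols of length $n$ vanish on it.
\end{definition}

Note that $\beta(dt)=d\beta(t)$ for $d\in\N$. By the bicommutant
theorem, a tensor of length one is null if and only if it lies in
$\N$. The next proof adapts a classical argument
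(cf.~\cite[Theorem~5.5.4]{KR}).

\begin{lemma}\label{split}
Let $t=\sum_{k=1}^r a_k\otimes t_k$ be a null tensor of length
$n\ge2$, where the $t_k$ have length $n-1$. Then there are
$p_{kl}\in\N$ such that $\sum_k a_kp_{kl}\in\N$ for every $l$ and
$t_k-\sum_l p_{kl}t_l$ is null for every $k$.
\end{lemma}
\begin{proof}
Let $L\subseteq\h^r$ be the closed span of the columns
$(Y\beta(t_k)h)_{k=1}^r$, where $Y\in\N'$, $h\in\h$ and $\beta$ is a
symbol of length $n-1$. It is invariant under $Y^{(r)}$ for all
$Y\in\N'$, so the projection $p=[p_{kl}]$ onto $L$ lies in $M_r(\N)$.
Since $t$ is null, the row $([X,a_1],\ldots,[X,a_r])$ vanishes on $L$
for every $X\in\N'$. Hence $[X,\sum_k a_kp_{kl}]=0$, which gives the
first assertion. Since $p$ fixes the columns $(\beta(t_k)h)_k$, we
have $\beta(t_k)=\sum_l p_{kl}\beta(t_l)$. This is the second
assertion.
\end{proof}

For invertible $S_1,S_2\in M_k(\N')$ let
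$\Phi_{S_1,S_2}\colon\R\to\BOP(\h^k)$ be the homomorphism sending
$a\in\M_i$ to $S_ia^{(k)}S_i^{-1}$. Call $x\in\R$ {\it negligible} if
$\Phi_{U,I}(x)=0$ for all $k$ and all unitaries $U\in M_k(\N')$.

\begin{lemma}\label{lead}
Let $x=m(t)+m(t')+y$ be negligible, where $t$ and $t'$ are tensors of
length $n\ge1$ beginning with $\M_1$ and $\M_2$ respectively, and
$y\in\R_{n-1}$. Then $t$ and $t'$ are null.
\end{lemma}
\begin{proof}
First we show that $\Phi_{S_1,S_2}(x)=0$ for all $S_1,S_2$. Write
$S_2^{-1}S_1=U\exp T$ with $U$ unitary and $T$ self-adjoint in
$M_k(\N')$. The entire function $z\mapsto\Phi_{U\exp(zT),I}(x)$
vanishes on the imaginary axis, and its value at $1$ is similar to
$\Phi_{S_1,S_2}(x)$. Hence the latter is zero.

Let $\beta$ be a symbol in which all $Y_j$ are invertible. Take
$k=n+1$, with matrix units $E_{ij}$, $0\le i,j\le n$, and put
$$
N_1=\sum_{j\text{ odd}}X_j\otimes E_{j-1,j},\qquad
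N_2=\sum_{j\text{ even}}X_j\otimes E_{j-1,j}.
$$
Since $N_ia^{(k)}N_i=0$ for all $a\in\BH$, we have
$$
(I+N_i)a^{(k)}(I+N_i)^{-1}=a^{(k)}+[N_i,a^{(k)}].
$$
Let $G=\diag(G_0,\ldots,G_n)$, where $G_0=G_n=I$ and, for $0<j<n$,
$G_j=Y_j$ if $j$ is odd and $G_j=Y_j^{-1}$ if $j$ is even. Put
$S_1=I+N_1$ and $S_2=G(I+N_2)$.

The map $\Phi_{S_1,S_2}$ sends every letter to an upper bidiagonal
matrix. For $a\in\M_1$ its $(j-1,j)$ entry is $[X_j,a]$ if $j$ is odd
and zero otherwise. For $a\in\M_2$ it is $G_{j-1}[X_j,a]G_j^{-1}$ if
$j$ is even and zero otherwise. Consequently $y$ and $m(t')$
contribute nothing to the $(0,n)$ entry of $\Phi_{S_1,S_2}(x)$, and
$m(t)$ contributes $\beta(t)$. Thus $\beta(t)=0$. Invertible elements
span $\N'$, so $t$ is null. Interchanging $S_1$ and $S_2$ gives the
same for $t'$.
\end{proof}

\begin{proposition}\label{alg}
The only negligible element of $\R$ is zero.
\end{proposition}
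\begin{proof}
We claim that $m(t)\in\R_{n-1}$ for every null tensor $t$ of length
$n$. This is clear for $n=1$. For $n\ge2$, in the notation of
Lemma~\ref{split},
$$
m(t)=\sum_k a_k\,m\Big(t_k-\sum_l p_{kl}t_l\Big)
+\sum_l\Big(\sum_k a_kp_{kl}\Big)m(t_l).
$$
The terms of the first sum lie in $\R_1\R_{n-2}$ by induction, and
those of the second lie in $\R_0\R_{n-1}$. This proves the claim.

By the claim and Lemma~\ref{lead}, a negligible element of $\R_n$,
$n\ge1$, lies in $\R_{n-1}$. So a negligible element $x$ is the image
of some $d\in\N$. Taking $k=1$ we get $d=\Phi_{I,I}(x)=0$.
\end{proof}

\section{Completely contractive similarities.}

In this section $\M\subseteq\BH$ is a weak* closed operator algebra.
Its diagonal $\Delta=\Delta(\M)$ is a von Neumann algebra. For
invertible $S\in\BH$ put $\pi_S(a)=SaS^{-1}$. We will show that there
are many $S$ for which $\pi_S$ is completely contractive on $\M$.

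\begin{definition}
Let $\C(\M)$ be the set of positive operators $X\in\BH$ such that
$a^*X^{(n)}a\le X^{(n)}$ for all $n$ and all contractions
$a\in M_n(\M)$.
\end{definition}

This is a convex cone containing $I$. If $S$ is invertible and
$S^*S\in\C(\M)$, then $\pi_S$ is completely contractive on $\M$.
Applying the definition to a unitary $u\in\Delta$ and to $u^*$ gives
$u^*Xu=X$. Hence $\C(\M)\subseteq\Delta'$. In particular every element
of $\C(M_n(\M))$ commutes with the scalar matrices, and so it has the
form $X^{(n)}$ with $X\in\C(\M)$.

The following lemma uses duality and cyclic subspaces in the manner of
the abstract Nevanlinna--Pick theorems of McCullough~\cite{McC} and of
Davidson and Hamilton~\cite{DH}.

\begin{lemma}\label{dom}
Let $\xi,\eta\in\h^n$. If
$\ip{X^{(n)}\eta,\eta}\le\ip{X^{(n)}\xi,\xi}$ for all $X\in\C(\M)$,
then $\eta=a\xi$ for some contraction $a\in M_n(\M)$.
\end{lemma}
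\begin{proof}
Replacing $\M$ by $M_n(\M)$ we may assume $n=1$. The set
$\set{a\xi: a\in\M,\ \norm{a}\le1}$ is absolutely convex and weakly
compact. By the bipolar theorem it suffices to prove that
$\abs{\ip{\eta,\zeta}}\le1$ whenever the functional
$a\mapsto\ip{a\xi,\zeta}$ has norm at most one on $\M$.

Extend this functional to $\BH$ with the same norm. We obtain a unital
$*$-representation $\sigma$ of $\BH$ on a space $\K$ and vectors
$\xi',\zeta'$ in the unit ball of $\K$ such that
$\ip{a\xi,\zeta}=\ip{\sigma(a)\xi',\zeta'}$ for $a\in\M$. Put
$\theta(a)=a\oplus\sigma(a)$. For $s>0$ let $L$ be the closure of
$\theta(\M)(\xi\oplus s\xi')$, let $P$ be the projection onto
$L^\perp$, and define $X\in\BH$ by
$$
\ip{Xh,h}=\norm{P(h\oplus0)}^2 .
$$
As $L$ is invariant, $P\theta(a)=P\theta(a)P$ for $a\in\M$. As
$\theta$ is completely contractive, it follows that $X\in\C(\M)$.
Since $\xi\oplus s\xi'\in L$, the hypothesis gives
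$$
\norm{P(\eta\oplus0)}\le\norm{P(\xi\oplus0)}\le s .
$$
The vector $w=s\zeta\oplus(-\zeta')$ is orthogonal to $L$. Therefore
$$
s\abs{\ip{\eta,\zeta}}=\abs{\ip{P(\eta\oplus0),w}}
\le s\,(s^2\norm{\zeta}^2+1)^{1/2}.
$$
Divide by $s$ and let $s\to0$.
\end{proof}

\begin{proposition}\label{dense}
The real vector space $\C(\M)-\C(\M)$ is strongly dense in the
self-adjoint part of $\Delta'$.
\end{proposition}
\begin{proof}
By polarization, a strongly continuous real linear functional on the
self-adjoint operators has the form
$$
f(X)=\ip{X^{(n)}\xi,\xi}-\ip{X^{(n)}\eta,\eta},\qquad\xi,\eta\in\h^n .
$$
Suppose that $f$ vanishes on $\C(\M)$. By Lemma~\ref{dom} there are
contractions $a,b\in M_n(\M)$ with $a\xi=\eta$ and $b\eta=\xi$. The
contraction
$$
c=\begin{pmatrix}0&b\\a&0\end{pmatrix}
$$
fixes $u=\xi\oplus\eta$ and sends $v=\xi\oplus(-\eta)$ to $-v$. By the
mean ergodic theorem, the Ces\`aro means of the powers of $c$ converge
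strongly to the orthogonal projection $p$ onto $\ker(I-c)$. Thus
$pu=u$ and $pv=0$. Being a self-adjoint element of $M_{2n}(\M)$, the
projection $p$ has entries in $\Delta$. So for self-adjoint
$X\in\Delta'$,
$$
f(X)=\ip{X^{(2n)}u,v}=\ip{X^{(2n)}pu,v}=\ip{X^{(2n)}u,pv}=0 .
$$
The Hahn--Banach theorem finishes the proof.
\end{proof}

\section{Faithful representations of amalgamated $*$-doubles.}

Two representations $\pi,\rho$ of $\A$ on the same space form a
{\it compatible pair} if they agree on $\Delta(\A)$. Then $\pi*\rho^*$
is a homomorphism on $\DD(\A)$. The algebra $\F(\A)$ is the Hausdorff
completion of $\DD(\A)$ in the seminorm
$$
\norm{x}=\sup\set{\norm{(\pi*\rho^*)(x)}:(\pi,\rho)\text{ is a compatible pair}}.
$$
Using only the pairs $(\pi,\pi)$ gives $C^*_{max}(\A)$ instead. Our
task is therefore to pass from these pairs to all compatible pairs.

We will use the following continuity property. Let
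$(\pi_\lambda,\rho_\lambda)$ and $(\pi,\rho)$ be compatible pairs such
that $\pi_\lambda(a)\to\pi(a)$ and $\rho_\lambda(a)^*\to\rho(a)^*$
strongly for every $a$. Then
\begin{equation}\label{cont}
(\pi_\lambda*\rho_\lambda^*)(x)\to(\pi*\rho^*)(x)
\quad\text{strongly, for every }x\in\F(\A).
\end{equation}
This holds for words because multiplication is strongly continuous on
bounded sets. It extends to $\F(\A)$ because all the maps are
contractive.

\begin{lemma}\label{analytic}
Let $\M\subseteq\BH$ be a weak* closed operator algebra with diagonal
$\Delta$, and let $0<\eps<1$. Let $\Sigma$ be the set of
$S\in\Delta'$ such that $\norm{S-I}\le\eps$ and $\pi_S$ is completely
contractive on $\M$. Suppose that $x\in\F(\M)$ and
$(\pi_S*\pi_S^*)(x)=0$ for all $S\in\Sigma$. Then
$(\pi_U*\pi_I^*)(x)=0$ for every unitary $U\in\Delta'$.
\end{lemma}
\begin{proof}
Fix $X,Y\in\C(\M)$. For $\delta>0$ define elements of $\Delta'$ by
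$$
R=(I+\delta Y)^{1/2},\quad
T=\tfrac12\log\big(R^{-1}(I+\delta X)R^{-1}\big),\quad
S(z)=\exp(zT)R .
$$
The operator $S(z)^*S(z)$ equals $I+\delta Y$ when
$\operatorname{Re}z=0$ and $I+\delta X$ when $\operatorname{Re}z=1$.
So $\pi_{S(z)}$ is completely contractive on the boundary of the strip
$0\le\operatorname{Re}z\le1$. The functions $S(z)$ and $S(z)^{-1}$ are
holomorphic and bounded on the strip. By the three lines theorem,
$\pi_{S(z)}$ is completely contractive throughout the strip. All these
representations agree on $\Delta$, so we may define
$$
F(z)=\big(\pi_{S(z)}*\pi_{S(\bar z)}^*\big)(x),\qquad
0\le\operatorname{Re}z\le1 .
$$
For $a\in\M$, both $\pi_{S(z)}(a)$ and
$$
\pi_{S(\bar z)}^*(a^*)=\exp(-zT)R^{-1}a^*R\exp(zT)
$$
are entire functions of $z$. Approximating $x$ by elements of
$\DD(\M)$, we see that $F$ is a uniform limit of entire functions on
the closed strip. For small $\delta$ we have $S(s)\in\Sigma$ for all
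$s\in[0,1]$. Then $F$ vanishes on $[0,1]$, hence on the whole closed
strip. In particular $F(i/\delta)=0$.

Put $Z=X-Y$ and $W=\exp(iZ/2)$. As $\delta\to0$ we have $R\to I$ and
$T/\delta\to Z/2$ in norm. Thus $S(i/\delta)\to W$ and
$S(-i/\delta)\to W^*$ in norm, and (\ref{cont}) gives
$(\pi_W*\pi_{W^*}^*)(x)=0$. Conjugating by $W$ we obtain
\begin{equation}\label{exp}
(\pi_{\exp(iZ)}*\pi_I^*)(x)=0
\end{equation}
for every $Z\in\C(\M)-\C(\M)$.

By a theorem of Kaplansky~\cite[Theorem~II.4.7]{Tak}, a bounded
continuous function on $\mathbb R$ is strongly continuous on the set
of all bounded self-adjoint operators, with no uniform norm bound
required. Apply this to $\exp(\pm it)$. By Proposition~\ref{dense} and
(\ref{cont}), equation (\ref{exp}) then holds for every self-adjoint
$Z\in\Delta'$. Every unitary in $\Delta'$ is $\exp(iZ)$ for such a $Z$.
\end{proof}

We can now prove the main theorem. The remaining ingredient is
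Proposition~\ref{norm} of the appendix, which says that the pairs
$(\pi_U,\pi_I)$ compute the norm of $\F(\M)$ when $\M$ acts with
infinite multiplicity.

\begin{theorem}\label{main}
Let $\M\subseteq\BOP(\h_0)$ be a weak* closed operator algebra. Then
the canonical maps $\DD(\M)\to\F(\M)\to C^*_{max}(\M)$ are injective.
In particular $\J(\M)=\I(\M)$.

Moreover, for every $0<\eps<1$ there are a Hilbert space $\K$ and an
operator $S$ on $\h_0\otimes\K$ with $\norm{S-I}\le\eps$ such that
$\pi(a)=S(a\otimes I)S^{-1}$ is completely isometric on $\M$ and
$\pi*\pi^*$ is faithful on $\F(\M)$.
\end{theorem}
\begin{proof}
Apply Section~2 with $\M_1=\M$, $\M_2=\M^*$ and $\N=\Delta(\M)$. For
unitary $U$ the map $\Phi_{U,I}$ comes from a compatible pair. So an
element of $\DD(\M)$ of seminorm zero is negligible, and it is zero by
Proposition~\ref{alg}. Thus the first map is injective.

Identify $\M$ with $\M\otimes I$ on $\h=\h_0\otimes\ell^2$, and let
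$\Sigma$ be as in Lemma~\ref{analytic}. Let $S$ be the direct sum of
all operators in $\Sigma$. Then $\norm{S-I}\le\eps$ and $\pi$ is the
direct sum of the representations $\pi_{S'}$, $S'\in\Sigma$. Since
$I\in\Sigma$, it is completely isometric. Suppose $x\in\F(\M)$ and
$(\pi*\pi^*)(x)=0$. By Lemma~\ref{analytic},
$(\pi_U*\pi_I^*)(x)=0$ for all unitaries $U\in\Delta'$. By
Proposition~\ref{norm}, $x=0$. As $\pi*\pi^*$ factors through
$C^*_{max}(\M)$, the second map is injective.
\end{proof}

The bidual $\At$ of an operator algebra $\A$ is a weak* closed
operator algebra containing $\A$ completely isometrically as a weak*
dense subalgebra. Every representation of $\A$ extends to a
representation of $\At$ on the same space
(see~\cite[Section~2.5]{BLM}). We regard $\D(\A)$ as a subalgebra of
$\D(\At)$.

\begin{theorem}\label{general}
For every operator algebra $\A$,
$$
\J(\A)=\D(\A)\cap\I(\At).
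$$
Equivalently, $\A$ generates the same $*$-algebra in $C^*_{max}(\A)$
as in the algebraic amalgamated product $\DD(\At)$. The maps
$\F(\A)\to C^*_{max}(\A)$ and $\F(\A)\to\F(\At)$ also have the same
kernel.
\end{theorem}
\begin{proof}
Representations restrict from $\At$ to $\A$ and extend from $\A$ to
$\At$. Hence the canonical map $C^*_{max}(\A)\to C^*_{max}(\At)$ is
isometric. So an element of $\D(\A)$ or of $\F(\A)$ vanishes in
$C^*_{max}(\A)$ if and only if it vanishes in $C^*_{max}(\At)$. By
Theorem~\ref{main} this happens if and only if it vanishes in
$\DD(\At)$ or in $\F(\At)$ respectively.
\end{proof}

\begin{corollary}\label{zero}
An operator algebra $\A$ has a completely isometric copy generating
the $*$-double if and only if $\D(\A)\to\DD(\At)$ is injective.
Moreover:
\begin{enumerate}
\item For weak* closed $\A$, in particular for finite dimensional
$\A$, such a copy exists if and only if $\Delta(\A)=\Complex e$.
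\item Such a copy exists whenever $\A$ has an injective representation
whose range lies in a weak* closed algebra $\M$ with
$\Delta(\M)=\Complex e$.
\end{enumerate}
\end{corollary}
\begin{proof}
The embedding of $\A$ in $C^*_{max}(\A)$ is completely isometric, so
such a copy exists if and only if $\J(\A)=0$. Now the first assertion
follows from Theorem~\ref{general}. Item~1 follows from
Theorem~\ref{main}, since $\I(\A)=0$ exactly when
$\Delta(\A)=\Complex e$. In item~2 the induced map $\D(\A)\to\D(\M)$
is injective and sends $\J(\A)$ into $\J(\M)=0$.
\end{proof}

For instance, item~2 applies to every closed subalgebra of
$H^\infty(\Omega)$, where $\Omega\subseteq\Complex^d$ is a bounded
domain.

\begin{remark}
The embedding theorem of~\cite{Pop} can be recovered from
Proposition~\ref{alg} with $\M_1=\A$, $\M_2=\A^*$ and $\N=\Complex I$.
Given $0\ne x\in\D(\A)$, choose a self-adjoint $Z$ with
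$\Phi_{\exp(iZ),I}(x)\ne0$. The entire function
$\Phi_{\exp(zZ),\exp(-zZ)}(x)$ is non-zero at $z=i/2$, hence at
arbitrarily small real $z$. For real $z$ the map
$\Phi_{\exp(zZ),\exp(-zZ)}$ is a $*$-homomorphism, and it remains to
take a direct sum over $x$. Section~3 is what allows the similarities
to be kept completely contractive.
\end{remark}

\section{The relations of commutative operator algebras.}

If $\A$ is commutative then so is $\At$, and $\Delta(\At)$ is central
in $\DD(\At)$. In this case Corollary~\ref{zero} takes a linear form.

\begin{theorem}\label{comm}
Let $\A$ be a commutative operator algebra and $\Delta=\Delta(\At)$.
Then $\J(\A)\ne0$ if and only if there are $a_1,\ldots,a_n\in\A$ and
$d_1,\ldots,d_n\in\Delta$ such that $e,a_1,\ldots,a_n$ are linearly
independent and
\begin{equation}\label{dep}
\sum_k d_k^*d_k=e,\qquad\sum_k d_ka_k\in\Delta .
\end{equation}
\end{theorem}
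\begin{proof}
Suppose that such elements exist. In $\D(\A)$ put $c_k=[a_k,a_1^*]$
and
$$
x=\sum_{\sigma\in S_n}\sgn(\sigma)\,c_{\sigma(1)}\cdots c_{\sigma(n)} .
$$
The basis word $a_1a_1^*a_2a_1^*\cdots a_na_1^*$ has coefficient one
in $x$, so $x\ne0$. In $\DD(\At)$ we have $\sum_l d_lc_l=0$, and the
expression for $x$ is alternating and $\Delta$-multilinear in
$c_1,\ldots,c_n$. Substituting $\sum_l d_lc_l$ for $c_k$ gives
$d_kx=0$. Hence $x=\sum_k d_k^*d_kx=0$ in $\DD(\At)$, that is,
$x\in\J(\A)$.

Conversely, let $0\ne x\in\J(\A)$. Then $x$ has positive degree.
Choose linearly independent $e,a_1,\ldots,a_n$ such that $x$ is a
combination of alternating words in the $a_k$ and $a_k^*$. Suppose
that (\ref{dep}) has no solution. Consider the weak* closed
$\Delta$-module
$$
E=\Big\{d\in\Delta^n:\sum_k d_ka_k\in\Delta\Big\},
$$
and write $g(d)=\sum_k d_k^*d_k$. Take a maximal family
$d^\alpha\in E$ for which the $g(d^\alpha)$ are mutually orthogonal
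non-zero projections. Its strong sum $d$ lies in $E$, so $p=e-g(d)$ is
a non-zero projection. We have $pE=0$. Indeed, if $0\ne d'\in pE$, let
$q$ be a non-zero spectral projection of $g(d')$ for an interval
$[\delta,\infty)$, $\delta>0$. Then $q\,g(d')^{-1/2}d'$ could be added
to the family. Taking adjoints, we also see that
$\sum_k d_ka_k^*\in\Delta$ with $d_k\in\Delta$ forces all $pd_k=0$.

We use Section~2 with $\M_1=\At$, $\M_2=\At^*$ and $\N=\Delta$. Let
$t$ be a tensor which is a complex linear combination of elementary
tensors in the $a_k$ and $a_k^*$. We claim that $t=0$ if $pt$ is null.
For length one this follows from the preceding paragraph. For greater
length write $t=\sum_k b_k\otimes t_k$, where $b_k=a_k$ for all $k$ or
$b_k=a_k^*$ for all $k$. Apply Lemma~\ref{split} to
$pt=\sum_k pb_k\otimes t_k$. From $\sum_k pb_kp_{kl}\in\Delta$ we get
$pp_{kl}=0$. Hence $pt_k=p(t_k-\sum_l p_{kl}t_l)$ is null, and $t_k=0$
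by induction. This proves the claim.

By Theorem~\ref{general}, $x$ vanishes in $\DD(\At)$. By
Lemma~\ref{lead}, the two tensors formed by its terms of top degree
are null. They remain null after multiplication by $p$, so they are
zero by the claim. This is a contradiction.
\end{proof}

The following example shows that item~1 of Corollary~\ref{zero} fails
for norm closed algebras, and that the failure may be invisible in low
degrees.

\begin{example}\label{examp}
Fix $N\ge2$. Let $V$ be the hyperplane $z_1+\cdots+z_N=1$ in
$\Complex^N$. For $m\ge1$ and $1\le i\le N$ define compact convex sets
\begin{align*}
K_{0,m}&=\set{z\in V:\abs{1-z_k}\le1\text{ for all }k},\\
K_{i,m}&=\set{z\in K_{0,m}:\abs{z_i}\le1/m}.
\end{align*}
For $0\le i\le N$ let $\Omega_i=\prod_{m\ge1}K_{i,m}$, and let $P_i$
be the closure in $C(\Omega_i)$ of the polynomials in the coordinate
functions $z_{m,k}$. Let $\A$ be the space
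$P_0\oplus P_1\oplus\cdots\oplus P_N$, embedded in
$C(\Omega_0)\oplus\bigoplus_{i=1}^N M_2(C(\Omega_i))$ by
$$
(g_0,\ldots,g_N)\mapsto g_0\oplus\bigoplus_{i=1}^N
\begin{pmatrix}g_0|_{\Omega_i}&g_i\\0&g_0|_{\Omega_i}\end{pmatrix}.
$$
This is a separable commutative operator algebra.
\end{example}

\begin{theorem}\label{degree}
The algebra of Example~\ref{examp} satisfies $\Delta(\A)=\Complex e$
and $\J(\A)\ne0$. The least degree of a non-zero element of $\J(\A)$
is $N$.
\end{theorem}
\begin{proof}
For $1\le i\le N$ let $a_i\in\A$ be the constant function $1$ in the
summand $P_i$. Regard $z_{m,i}$ as an element of $P_0$. Then
$$
\norm{e-z_{m,i}}\le1,\qquad\norm{z_{m,i}a_i}\le1/m,\qquad
\sum_i z_{m,i}=e .
$$
Let $\pi$ be a representation, and let $(w_1,\ldots,w_N)$ be a weak*
cluster point of $(\pi(z_{m,1}),\ldots,\pi(z_{m,N}))$ as $m\to\infty$.
Then $\norm{I-w_i}\le1$, $w_i\pi(a_i)=0$ and $\sum_i w_i=I$. By the
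mean ergodic theorem, the orthogonal projection $p_i$ onto $\ker w_i$
lies in the weak* closure of $\pi(\A)$, which is commutative. So $p_i$
commutes with $\pi(\A)$ and with $\pi(\A)^*$, and
$\pi(a_i)=p_i\pi(a_i)$. The product $p_1\cdots p_N$ is annihilated by
every $w_i$, hence it is zero. Therefore the alternating word
$a_1a_2^*a_3a_4^*\cdots$ of length $N$ lies in $\J(\A)$.

Now let $x\in\J(\A)$ and fix $j\in\set{1,\ldots,N}$. Let $q_j$ be the
endomorphism of $\A$ that replaces $g_j$ by zero. We will show that
$x_j=(q_j*q_j^*)(x)$ is zero.

Let $\zeta_m\in V$ be the point whose coordinates other than the
$j$-th equal $1/(Nm)$. It is an interior point of $K_{i,m}$, relative
to $V$, for every $i\in\set{0,\ldots,N}\setminus\set{j}$. For such $i$
and $g\in P_i$, let $g^{[r]}$ be the function on
$K_{i,1}\times\cdots\times K_{i,r}$ obtained by setting the $m$-th
variable equal to $\zeta_m$ for all $m>r$. It is continuous on this
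convex set and holomorphic in its interior. Let $I_r$ consist of those
$(g_0,\ldots,g_N)$ such that, for all $i\ne j$, the derivatives of
$g_i^{[r]}$ of order less than $r$ vanish at
$(\zeta_1,\ldots,\zeta_r)$.

The $I_r$ form a decreasing sequence of closed ideals of finite
codimension, and $\bigcap_r I_r=P_j$. Indeed, for an element of the
intersection and $i\ne j$, each $g_i^{[r]}$ has zero Taylor series and
so vanishes. The points that eventually agree with $(\zeta_m)$ are
dense in $\Omega_i$, so $g_i=0$.

The quotient $\A/I_r$, with the quotient matrix norms, is an operator
algebra~\cite[Proposition~2.3.4]{BLM}. It is finite dimensional, and
each of its elements is a scalar plus a nilpotent. Hence its diagonal
is trivial, and $\J(\A/I_r)=0$ by Theorem~\ref{main}. Thus $x$
vanishes in $\D(\A/I_r)$. So does $x_j$, because $P_j\subseteq I_r$.
The letters of $x_j$ come from a finite dimensional subspace of
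$q_j(\A)$ containing $e$, and this subspace meets $I_r$ trivially for
large $r$. Comparing basis words gives $x_j=0$.

Choose a basis of $\A$ which contains $e$ and is a union of bases of
the summands $P_i$. The map $q_j*q_j^*$ fixes the basis words that
have no letter from $P_j$ or $P_j^*$, and annihilates the others.
Hence every basis word occurring in $x$ contains such a letter for
each $j=1,\ldots,N$, and so has length at least $N$.

Finally, a non-scalar self-adjoint element of $\A$ would give an
element of $\J(\A)$ of degree one. Thus $\Delta(\A)=\Complex e$.
\end{proof}

\section{Appendix}

Here we prove the formula for the norm of $\F(\M)$ that was used in
Theorem~\ref{main}. Let $\M\subseteq\BOP(\h_0)$ be a weak* closed
operator algebra with diagonal $\Delta$. Put $\M_1=\M$ and
$\M_2=\M^*$. The first step is known: an amalgamated free product of
operator algebras embeds in the corresponding free product of
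$C^*$-algebras (see~\cite{DFK,DK}). We include the dilation argument
in the form we need.

\begin{lemma}\label{dil}
Let $\theta_i\colon\M_i\to\BOP(\K)$, $i=1,2$, be representations
agreeing on $\Delta$. Then there are $*$-representations
$\sigma_1,\sigma_2$ of $\BOP(\h_0)$ on a common space, agreeing on
$\Delta$, such that
$\norm{(\theta_1*\theta_2)(x)}\le\norm{(\sigma_1*\sigma_2)(x)}$ for
all $x\in\DD(\M)$.
\end{lemma}
\begin{proof}
By the theorems of Arveson and Stinespring (see~\cite{Paulsen}),
$\theta_1$ is a compression of the restriction of a
$*$-representation $\tau$ of $\BOP(\h_0)$ on a space $L\supseteq\K$.
By Sarason's lemma~\cite{Sarason}, $L=L_-\oplus\K\oplus L_+$, where
$L_-$ and $L_-\oplus\K$ are invariant under $\tau(\M_1)$. All three
summands reduce $\tau(\Delta)$.

Enlarge $\tau$ to a $*$-representation $\tau'$ by adding the countable
multiple $\tau^{(\infty)}$ to each of $L_-$ and $L_+$. The
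representation of $\Delta$ on $L_\pm\oplus L^{(\infty)}$ is unitarily
equivalent to $\tau^{(\infty)}|_\Delta$, since the latter already
contains infinitely many copies of $L_\pm$. It therefore extends to a
$*$-representation $\tau_\pm$ of $\BOP(\h_0)$ on the same space. Put
$$
\theta_1'=\tau'|_{\M_1},\qquad
\theta_2'=\tau_-|_{\M_2}\oplus\theta_2\oplus\tau_+|_{\M_2}.
$$
These representations agree on $\Delta$ and are upper triangular with
middle entries $\theta_1$ and $\theta_2$. So $\theta_1*\theta_2$ is a
compression of $\theta_1'*\theta_2'$.

Repeat the construction with the indices interchanged. It replaces
$\theta_2'$ by the restriction of a $*$-representation, and only adds
restrictions of $*$-representations to $\theta_1'$ as direct summands.
The resulting pair is as required.
\end{proof}

We also need a fact about the standard form~\cite[Lemma~2.10]{Haag}.
Two normal positive functionals $\varphi,\psi$ on a von Neumann
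algebra are given, in one and the same normal $*$-representation, by
vectors $\xi',\eta'$ with
$\norm{\xi'-\eta'}^2\le\norm{\varphi-\psi}$.

\begin{proposition}\label{norm}
Let $\BOP(\h_0)$ act on $\h=\h_0\otimes\ell^2$ by
$a\mapsto a\otimes I$, and let $\Delta'$ be the commutant of $\Delta$
in $\BH$. Then for every $x\in\F(\M)$,
$$
\norm{x}=\sup\set{\norm{(\pi_U*\pi_I^*)(x)}:U\in\Delta'\text{ is unitary}}.
$$
\end{proposition}
\begin{proof}
The inequality $\ge$ is clear. By density we may assume that $x$ is a
finite sum of words. By Lemma~\ref{dil} it suffices to bound
$\norm{(\sigma_1*\sigma_2)(x)h}$ by the supremum, where
$\sigma_1,\sigma_2$ are $*$-representations of $\BOP(\h_0)$ agreeing
on $\Delta$ and $h$ is a unit vector.

Let $h_1=h,h_2,\ldots,h_n$ be the vectors obtained by applying to $h$
the final segments of the words of $x$. Each occurrence of a letter
$a\in\M_i$ in these words gives a relation
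\begin{equation}\label{rel}
\sigma_i(a)h_k=h_l .
\end{equation}
Define positive functionals on $M_n(\BOP(\h_0))$ by
$$
\varphi_i([a_{kl}])=\sum_{k,l}\ip{\sigma_i(a_{kl})h_l,h_k},\qquad i=1,2.
$$
They agree on $M_n(\Delta)$. The vector functionals $\omega_\xi$,
$\xi\in\h^n$, are exactly the normal positive functionals on
$M_n(\BOP(\h_0))$. They form a convex set, weak* dense in the set of
all positive functionals.

The numbers $\ip{\xi_k,\xi_l}$ and $\norm{a\xi_k-\xi_l}^2$ are values
of $\omega_\xi$ at fixed matrices. Let $Q$ be the finite set of these
matrices, taken for all inner products and all relations (\ref{rel}).
Fix $\delta>0$. Let $\Gamma$ be the set of pairs
$(\omega_\xi,\omega_\eta)$ such that $\abs{\omega_\xi-\varphi_1}$ and
$\abs{\omega_\eta-\varphi_2}$ are less than $\delta^2$ on $Q$. This
set is convex and has $(\varphi_1,\varphi_2)$ in its weak* closure.
Hence the restrictions to $M_n(\Delta)$ of the differences
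$\omega_\xi-\omega_\eta$ form a convex subset of the predual of
$M_n(\Delta)$ with zero in its weak closure. By Mazur's theorem there
is a pair in $\Gamma$ for which this restriction has norm less than
$\delta^2$.

Choose $\xi',\eta'$ in the standard form of $M_n(\Delta)$ which
represent the restrictions of $\omega_\xi,\omega_\eta$ and satisfy
$\norm{\xi'-\eta'}<\delta$. The maps $v\colon r\xi\mapsto r\xi'$ and
$w\colon r\eta\mapsto r\eta'$, $r\in M_n(\Delta)$, extend to
intertwining partial isometries on $\h^n$. So $w^*v=C^{(n)}$ for a
contraction $C\in\Delta'$, and
$\ip{C^{(n)}\xi,\eta}=\ip{\xi',\eta'}$. The unitary
$$
U=\begin{pmatrix}C&(I-CC^*)^{1/2}\\(I-C^*C)^{1/2}&-C^*\end{pmatrix}
\in M_2(\Delta')
$$
then satisfies
$$
\sum_k\norm{U(\xi_k\oplus0)-\eta_k\oplus0}^2=\norm{\xi'-\eta'}^2<\delta^2 .
$$
Identifying $\ell^2\oplus\ell^2$ with $\ell^2$, we may assume that
$U\in\Delta'$ and $\norm{U\xi_k-\eta_k}<\delta$ for all $k$.

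For a relation (\ref{rel}) with $i=2$ we now have
$\norm{a\eta_k-\eta_l}<\delta$. For one with $i=1$ we have
$\norm{UaU^*\eta_k-\eta_l}<(\norm{a}+2)\delta$. Induction along a word
shows that if the word sends $h$ to $h_l$ under $\sigma_1*\sigma_2$,
then under $\pi_U*\pi_I^*$ it sends $\eta_1$ to within $O(\delta)$ of
$\eta_l$. Here the constant depends only on the word. The Gram
matrices of $(\eta_k)$ and $(h_k)$ differ by less than $\delta^2$ in
each entry. Hence, as $\delta\to0$,
$$
\norm{\eta_1}\to1,\qquad
\norm{(\pi_U*\pi_I^*)(x)\eta_1}\to\norm{(\sigma_1*\sigma_2)(x)h}.
$$
This gives the required bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Blecher} D. P. Blecher, Modules over operator algebras, and
the maximal $C^*$-dilation, J. Funct. Anal. 169 (1999), 251--288.

\bibitem{BLM} D. P. Blecher, C. Le Merdy, {\it Operator Algebras and
Their Modules: an Operator Space Approach}, Oxford University Press,
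2004.

\bibitem{BP} D. P. Blecher, V. I. Paulsen, Explicit construction of
universal operator algebras and applications to polynomial
factorization, Proc. Amer. Math. Soc. 112 (1991), 839--850.

\bibitem{DFK} K. R. Davidson, A. H. Fuller, E. T. A. Kakariadis,
Semicrossed products of operator algebras by semigroups, Mem. Amer.
Math. Soc. 247 (2017).

\bibitem{DH} K. R. Davidson, R. Hamilton, Nevanlinna--Pick
interpolation and factorization of linear functionals, Integral
Equations Operator Theory 70 (2011), 125--149.

\bibitem{DK} K. R. Davidson, E. T. A. Kakariadis, A proof of Boca's
Theorem, arXiv:1706.01280.

\bibitem{Duncan} B. L. Duncan, Explicit construction and uniqueness
for universal operator algebras of directed graphs,
arXiv:math/0410290.

\bibitem{Haag} U. Haagerup, The standard form of von Neumann algebras,
Math. Scand. 37 (1975), 271--283.

\bibitem{HRS} A. Humeniuk, C. Ramsey, M. Scherer, A $C^*$-cover
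lattice dichotomy, arXiv:2601.05088.

\bibitem{KR} R. V. Kadison, J. R. Ringrose, {\it Fundamentals of the
Theory of Operator Algebras}, Vol.~I, Academic Press, 1983.

\bibitem{McC} S. McCullough, Nevanlinna--Pick type interpolation in a
dual algebra, J. Funct. Anal. 135 (1996), 93--131.

\bibitem{Paulsen} V. Paulsen, {\it Completely Bounded Maps and
Operator Algebras}, Cambridge University Press, 2002.

\bibitem{Pop} S. Popovych, $*$-Doubles and embedding of associative
algebras in $\BH$, Indiana Univ. Math. J. 57 (2008), 3443--3462;
arXiv:0711.2802.

\bibitem{Sarason} D. Sarason, On spectral sets having connected
complement, Acta Sci. Math. (Szeged) 26 (1965), 289--299.

\bibitem{Tak} M. Takesaki, {\it Theory of Operator Algebras I},
Springer, 1979.

\end{thebibliography}

\end{document}
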